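\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\kf}{{\mathfrak k}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bs}{\backslash}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
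\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title[Fried's formula and the critical exponent]
{Fried's formula and the critical exponent of a representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ruelle zeta function, analytic torsion, critical exponent}
\subjclass[2020]{Primary: 37C30, Secondary: 58J52, 22E46}

\begin{abstract}
For a non-unitary representation of the fundamental group of a compact hyperbolic
manifold of dimension $2n+1$, M\"uller expressed the leading term of the Ruelle
zeta function at zero by the Cappell--Miller torsion and by correction terms
coming from the generalized kernel of the flat Laplacian. We consider
$\chi\otimes\rho$, where $\chi$ is arbitrary and $\rho$ is a representation of the
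isometry group with highest weight $(k_1,\dots,k_{n+1})$. If the critical exponent
of $\chi$ is less than $n+1+k_n$, we prove that the zeta function is regular and
non-zero at the origin exactly when $\chi\otimes\rho$ is acyclic, and that its value is
then the torsion, with no correction. In dimension three this covers, for each
$\chi$, all but finitely many $\rho$. For the symmetric powers of the holonomy the
bound is optimal: immediately above it, acyclic representations realize every even
order and every ratio of the leading coefficient to the torsion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be $\SO_0(2n+1,1)$ or $\Spin(2n+1,1)$, $n\ge1$, and let $\Gamma\subset G$ be
discrete, cocompact and torsion free. Then $X=\Gamma\bs\bH^{2n+1}$ is a closed
oriented hyperbolic manifold. A finite dimensional complex representation $\chi$ of
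$\Gamma$ defines a flat bundle $F_\chi\to X$ and a Ruelle zeta function
\[
R(s,\chi)=\prod_{[\gamma]\ \mathrm{prime}}
\det\bigl(\Id-\chi(\gamma)e^{-s\ell(\gamma)}\bigr),\qquad\Re(s)\gg0,
\]
where $\ell(\gamma)$ is the length of the closed geodesic of the class $[\gamma]$.
This function is meromorphic on $\C$. We call $\chi$ \emph{acyclic} if
$H^\ast(X,F_\chi)=0$. For acyclic orthogonal $\chi$, Fried \cite{Fr} showed that
$R(0,\chi)$ is the square of the Ray--Singer torsion.

M\"uller \cite{Mu1} treated arbitrary $\chi$. Let $\Delta_k^\sharp$ be the flat
Laplacian on $F_\chi$-valued $k$-forms, let $V_0^k$ be its generalized kernel, and put
$h_k=\dim V^k_0$. Let $T^\C(X,\chi)$ be the torsion of Cappell and Miller \cite{CM}, and
let $T_0(X,\chi)$ be the torsion of the double complex $V_0^\ast$. We write $f\sim g$ if
$f(s)/g(s)\to1$ as $s\to0$. Then \cite[Theorem 1.1]{Mu1} states that
\begin{equation}\label{mueller}
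R(s,\chi)\sim C(\chi)\,\frac{T^\C(X,\chi)}{T_0(X,\chi)}\,s^h,
\qquad h=2\sum_{k=0}^n(-1)^k(n+1-k)h_k,
\end{equation}
where $C(\chi)$ is the product of the numbers $(2(n-p))^{(-1)^kh_k}$ over
$0\le k\le p\le2n$, $p\ne n$. Shen \cite{Sh1} extended this to odd dimensional locally
symmetric spaces. For acyclic $\chi$ the torsion $T^\C(X,\chi)$ is a non-zero complex
number, and it equals a combinatorial torsion \cite[Theorem 10.1]{CM}. The quantities
$h$, $C(\chi)$ and $T_0(X,\chi)$, however, are spectral. One would like to know when
\eqref{mueller} reduces to the topological identity
\begin{equation}\label{fried}
R(0,\chi)=T^\C(X,\chi),
\end{equation}
which we call \emph{Fried's formula}.

Fried's formula holds if all $\Delta^\sharp_k$ are invertible, and hence in a
neighborhood of the acyclic unitary representations \cite{Mu1,Sp,Sh1}. It is also
known, in absolute value, for acyclic restrictions to $\Gamma$ of representations
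$\rho$ of $G$ and for their twists by unitary representations. This is due to Wotzke
\cite{Wo} and, for all odd dimensional locally symmetric spaces, to Shen \cite{Sh2}.
For dimension three see also \cite{Mu2,Pa,BDHP}.

In this paper we twist $\rho$ by an arbitrary representation $\chi$ of $\Gamma$. Fix
$o\in\bH^{2n+1}$ and let $|g|$ be the distance from $o$ to $go$. As in \cite{NS},
we measure the size of $\chi$ by its \emph{critical exponent}
\[
\delta(\chi)=\inf\Bigl\{s\in\R\colon
\sum_{\gamma\in\Gamma}\|\chi(\gamma)\|e^{-s|\gamma|}<\infty\Bigr\}.
\]
It is finite. It equals $2n$ for unitary $\chi$, and it is at least $2n$ in general,
because $\|\chi(\gamma)\|+\|\chi(\gamma^{-1})\|\ge2$. Our main result is as follows.

\begin{theo}\label{theo-main}
Let $\chi$ be a finite dimensional complex representation of $\Gamma$. Let $\rho$ be
an irreducible finite dimensional representation of $G$ with highest weight
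$k_1\ge\dots\ge k_n\ge|k_{n+1}|$. Assume that
\begin{equation}\label{threshold}
\delta(\chi)<n+1+k_n .
\end{equation}
\begin{enumerate}
\item $H^p(X,F_{\chi\otimes\rho})=0$ for $p\ne n,n+1$.
\item The order of $R(s,\chi\otimes\rho)$ at $s=0$ is $2(-1)^n\kappa$, where
$\kappa$ is an integer with $\kappa\ge\dim H^n(X,F_{\chi\otimes\rho})$. It is zero if
and only if $\chi\otimes\rho$ is acyclic.
\item If $\chi\otimes\rho$ is acyclic, then
$R(0,\chi\otimes\rho)=T^\C(X,\chi\otimes\rho)$.
\item If $\delta(\chi)<n+|k_{n+1}|$, then $\chi\otimes\rho$ is acyclic.
\end{enumerate}
\end{theo}

The representation $\chi$ may be far from every unitary one, and the identity in (3)
includes the phase. The flat Laplacians need not be invertible under
\eqref{threshold} (Remark \ref{rem-kernel}). What we prove is that the correction terms
in \eqref{mueller} cancel. For unitary $\chi$ and $n>1$, condition \eqref{threshold}
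leaves out some weights which are covered, in absolute value, by \cite{Wo,Sh2}.

For $n=1$ we take $G=\SL(2,\C)$. Let $\rho_m$ be the $m$-th symmetric power of the
standard representation. It has $k_1=|k_2|=m/2$, so that \eqref{threshold} reads
$\delta(\chi)<2+m/2$. Theorem \ref{theo-main} gives at once:

\begin{cor}
Let $\chi$ be any finite dimensional representation of $\Gamma$.
\begin{enumerate}
\item If $|k_{n+1}|>\delta(\chi)-n$, then $\chi\otimes\rho$ is acyclic and satisfies
Fried's formula. For $n=1$ this applies to $\chi\otimes\rho_m$ whenever
$m>2\delta(\chi)-2$.
\item Let $n=1$. For all but finitely many irreducible $\rho$, either
$\chi\otimes\rho$ is acyclic and satisfies Fried's formula, or it is not acyclic and
$R(s,\chi\otimes\rho)$ has a pole at $s=0$.
\end{enumerate}
\end{cor}

Next we ask whether \eqref{threshold} can be relaxed. By \eqref{mueller} the order at
zero is always even. It turns out that just above the bound there is no other
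constraint on the order, or on the ratio of the leading coefficient to the torsion.

\begin{theo}\label{theo-sharp}
There is a closed oriented hyperbolic $3$-manifold $X=\Gamma\bs\bH^3$ with the
following property. For every integer $m\ge0$, every $h\in2\Z$, every $c\in\C^\ast$
and every $\ve_0>0$ there is an irreducible representation $\chi$ of $\Gamma$ such that
$\delta(\chi)<2+m/2+\ve_0$, the representation $\chi\otimes\rho_m$ is acyclic, and
\[
R(s,\chi\otimes\rho_m)\sim c\cdot T^\C(X,\chi\otimes\rho_m)\,s^h .
\]
For $m=0$, one can choose $\chi$ of any prescribed dimension $N\ge|h|+5$, and
arbitrarily close to the trivial representation of that dimension.
\end{theo}

So $2+m/2$ is the exact threshold for $\rho_m$, and the correction terms in
\eqref{mueller} cannot be removed for all acyclic representations. We do not prove
that \eqref{threshold} is optimal for other $\rho$ or for $n>1$, and we do not treat
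the case of equality.

Becker and Lawton \cite{BL} recently disproved Fried's identity for unitary
characters and certain metrics of variable negative curvature, using the dynamical
torsion of Chaubet and Dang \cite{CD}. In Theorem \ref{theo-sharp} the metric is
hyperbolic and only the representation moves. In both cases the failure occurs where
factors of the numerator and of the denominator of the zeta function vanish together.

Theorem \ref{theo-main} is proved by splitting the correction terms according to
infinitesimal characters in the space of $\chi$-twisted automorphic forms. The
Harish-Chandra modules which appear were studied in \cite{De} and \cite{Sh1}, and
Kostant's theorem is used as in \cite{Wo,Mu2}. The main point is Proposition
\ref{prop-local}: if the infinitesimal character differs from that of $\rho^\ast$,
the contribution to the zeta function equals the contribution to the torsion. No
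unitarity is needed for this. The remaining infinitesimal character is controlled by
$\delta(\chi)$. Theorem \ref{theo-sharp} rests on a computation of small eigenvalues
by Massey products, in the spirit of \cite{FLe}.

\section{Double complexes and analytic torsion}\label{sec-double}

A \emph{double complex} is a finite dimensional graded complex vector space
$C=\bigoplus_{k=0}^{2n+1}C^k$ with maps $d$ and $d^\sharp$ of degrees $1$ and $-1$ such
that $d^2=(d^\sharp)^2=0$. Put $\Delta=dd^\sharp+d^\sharp d$ and $\Delta_k=\Delta|_{C^k}$.
We attach to $C$ the rational function
\begin{equation}\label{r-def}
r_C(s)=\prod_{0\le k\le p\le 2n}\det\bigl(\Delta_k+s(s+2(n-p))\bigr)^{(-1)^k}.
\end{equation}
It is multiplicative in short exact sequences.

We call $C$ acyclic if both $d$ and $d^\sharp$ are exact. In this case the torsion
$t(C)$ of \cite[\S6]{CM} lies in $\C^\ast$. It is invariant under isomorphisms, and it
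depends continuously on the pair of exact differentials $(d,d^\sharp)$. If $\Delta$ is
invertible, then $C$ is acyclic and
\begin{equation}\label{t-inv}
t(C)=\prod_{k}\det(\Delta_k)^{(-1)^{k+1}k}=r_C(0).
\end{equation}
The first equality is proved in \cite[\S6]{CM}. The second holds because $\Delta$
commutes with the exact differential $d$, so that $\prod_k\det(\Delta_k)^{(-1)^k}=1$.

\begin{lem}\label{lem-mult}
If $0\to C'\to C\to C''\to0$ is an exact sequence of acyclic double complexes, then
$t(C)=t(C')t(C'')$.
\end{lem}

\begin{proof}
Split the sequence as a sequence of graded vector spaces. Conjugation by
$u\Id_{C'}\oplus\Id_{C''}$ multiplies the off-diagonal blocks of $d$ and $d^\sharp$ by
$u$. Letting $u\to0$ we get $t(C)=t(C'\oplus C'')$.

By \eqref{t-inv}, $t$ is multiplicative on direct sums of complexes with invertible
$\Delta$. So it suffices to approximate a given acyclic double complex by such
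complexes. An exact differential $d$ has a contraction $\iota$ with $\iota^2=0$ and
$d\iota+\iota d=\Id$. Both $\iota$ and $d^\sharp$ are exact, so they are conjugate
under $\prod_k\GL(C^k)$. Hence the regular function
$g\mapsto\det(dgd^\sharp g^{-1}+gd^\sharp g^{-1}d)$ on this connected group is not
identically zero. It is therefore non-zero at points arbitrarily close to $g=1$.
\end{proof}

On $\Lambda^\ast(X,F_\chi)$ let $d$ be the exterior derivative and let
$d^\sharp=\pm\star d\star$ be the codifferential coupled to $F_\chi$. Here $\star$ acts
only on the form part. The flat Laplacian is $\Delta^\sharp=dd^\sharp+d^\sharp d$, and it
commutes with $\star$. The double complex $V_0=V_0^\ast$ computes $H^\ast(X,F_\chi)$.
By definition, $T^\C(X,\chi)=D(\chi)T_0(X,\chi)$, where $D(\chi)\in\C^\ast$ is the
product of the regularized determinants of the invertible parts of the
$\Delta_k^\sharp$, with exponents $(-1)^{k+1}k$. If $\chi$ is acyclic, then $V_0$ is an
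acyclic double complex and $T_0(X,\chi)=t(V_0)$.

Since $\Delta^\sharp$ is nilpotent on $V_0$ and $h_k=h_{2n+1-k}$, we have
$r_{V_0}(s)\sim C(\chi)s^h$. Thus \eqref{mueller} says that
\begin{equation}\label{mueller2}
R(s,\chi)\sim D(\chi)\,r_{V_0}(s).
\end{equation}

\begin{prop}\label{prop-cut}
Let $C\subset\Lambda^\ast(X,F_\chi)$ be a finite dimensional graded subspace which
contains $V_0$ and is stable under $d$ and $d^\sharp$. Then $(C,d)$ computes
$H^\ast(X,F_\chi)$, and $R(s,\chi)$ and $r_C(s)$ have the same order at $s=0$. If $\chi$
is acyclic, then so is $C$, and
\[
\frac{R(s,\chi)}{T^\C(X,\chi)}\sim\frac{r_C(s)}{t(C)} .
\]
\end{prop}

\begin{proof}
We have $C=V_0\oplus C'$, where $C'$ is a double complex with invertible $\Delta$. Now
use \eqref{mueller2}, \eqref{t-inv} and Lemma \ref{lem-mult}.
\end{proof}

\section{Harish-Chandra modules and local zeta factors}

\subsection{Preliminaries}
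Let $K$ be the stabilizer of $o$, let $\gf=\kf\oplus\pf$ be the Cartan decomposition,
and let $MAN$ be a minimal parabolic subgroup. Let $H\in\af$ act as the identity on
$\nf$, and put $a_t=\exp(tH)$. We identify $\af^\ast_\C$ with $\C$ by evaluation at $H$.
Let $\cZ(\gf)$ be the center of the enveloping algebra of $\gf_\C$, and let $\Omega$ be
the Casimir element for the metric of curvature $-1$.

For a $(\gf,K)$-module $W$ put $C^p(W)=\Hom_K(\Lambda^p\pf,W)$. If $X_i$ is an
orthonormal basis of $\pf$ with dual basis $e^i$, let
\[
d=\sum_i(e^i\wedge)\otimes X_i,\qquad d^\sharp=-\sum_i\iota(X_i)\otimes X_i=\pm\star d\star .
\]
Then $\Delta=-\Omega$ by Kuga's lemma, and $(C(W),d)$ computes $H^\ast(\gf,K;W)$
\cite[Chapter II]{BW}. The functor $C$ is exact. If $W$ has finite length, then $C(W)$
is a double complex, and it is acyclic if and only if $H^\ast(\gf,K;W)=0$. We write
$r_W$ and $t(W)$ for its invariants.

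For $\sigma\in\widehat M$ and $\nu\in\C$, let $\pi_{\sigma,\nu}$ be the normalized
principal series module. Its infinitesimal character is the Weyl orbit of
$(\nu,\mu_\sigma+\rho_M)$. Here $\mu_\sigma$ is the highest weight of $\sigma$, and
$\rho_M$ is the half sum of the positive roots of $M$. The Casimir element acts by
$\nu^2+c(\sigma)$ with a constant $c(\sigma)$, and $c(\sigma)=-(n-p)^2$ if $\sigma$
occurs in $\Lambda^p\nf_\C$.

We use the Langlands classification in the following form; see
\cite[Chapter IV]{BW}, \cite[Chapters VII, VIII]{Kn} and \cite{KS}. Recall that $G$ has
no discrete series.

\begin{itemize}
\item[(L1)] For $\Re\nu=0$ the module $J(\sigma,\nu):=\pi_{\sigma,\nu}$ is irreducible.
For $\Re\nu>0$, $\pi_{\sigma,\nu}$ has a unique irreducible quotient $J(\sigma,\nu)$. It
occurs once, and the other composition factors are of the form $J(\sigma',\nu')$ with
$0\le\Re\nu'<\Re\nu$. Every irreducible module is some $J(\sigma,\nu)$.
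\item[(L2)] For $\Re\nu>0$, the module $J(\sigma,\nu)$ has a $K$-finite matrix coefficient
$\phi$ such that $e^{(n-\nu)t}\phi(ka_tk')$ converges as $t\to\infty$, for all
$k,k'\in K$, to a continuous function of $(k,k')$ which is not identically zero.
\end{itemize}

By (L1) and induction, every irreducible module is, in the Grothendieck group, an
integral combination of principal series with the same infinitesimal character.

Fix $\rho$ as in Theorem \ref{theo-main}. Its infinitesimal character is the Weyl
orbit of $l=(l_1,\dots,l_{n+1})$, where $l_i=k_i+n+1-i$. Note that
$l_1>\dots>l_n>|l_{n+1}|$. We call a module \emph{critical} if it has the
infinitesimal character of $\rho^\ast$. If $\pi_{\sigma,\nu}$ is critical, then
$\nu=\pm l_i$ for some $i$. We need two more standard facts.

\begin{itemize}
\item[(C1)] If $W$ is irreducible and not critical, then
$H^\ast(\gf,K;W\otimes\rho)=0$. This is Wigner's lemma \cite[Chapter I, \S4]{BW}.
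\item[(C2)] The $MA$-type $\sigma^\ast\otimes e^{-\nu-n}$ occurs in $H^\ast(\nf,\rho)$ if
and only if $\pi_{\sigma,\nu}$ is critical. It then occurs exactly once, in some degree
$p$, and $p=n$ if $\nu=\pm l_{n+1}$. This is Kostant's theorem \cite{Ko}. In this case
$H^q(\gf,K;\pi_{\sigma,\nu}\otimes\rho)$ is one-dimensional for $q=p,p+1$, and zero
otherwise \cite[Chapter III, Theorem 3.3]{BW}.
\end{itemize}

\subsection{The local form of Fried's formula}

\begin{lem}\label{lem-ps}
For $\lambda\in\R$ let $e(\lambda)$ be the multiplicity of
$\sigma^\ast\otimes e^{\lambda-n}$ in the virtual $MA$-module
$\sum_p(-1)^pH^p(\nf,\rho)$. Then
\begin{equation}\label{r-ps}
r_{\pi_{\sigma,\nu}\otimes\rho}(s)=\prod_\lambda\bigl(s^2-(\nu+\lambda)^2\bigr)^{e(\lambda)} .
\end{equation}
\end{lem}

\begin{proof}
Let $m_p$ be the multiplicity of $\sigma$ in $\Lambda^p\nf_\C$. As an $M$-module,
$\pf\cong\af\oplus\nf$. So $\dim C^k(\pi_{\sigma,\nu})=m_k+m_{k-1}$ by Frobenius
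reciprocity. For fixed $p$, the alternating sum of these dimensions over $k\le p$ is
$(-1)^pm_p$. If $m_p\ne0$, then $\Delta=(n-p)^2-\nu^2$. Hence \eqref{r-def} gives
\[
r_{\pi_{\sigma,\nu}}(s)=\prod_{p=0}^{2n}\bigl((s+n-p)^2-\nu^2\bigr)^{(-1)^pm_p}.
\]
Let $\rho^{(j)}$ be the $j$-eigenspace of $H$ in $\rho$. The module
$\pi_{\sigma,\nu}\otimes\rho$ has a finite filtration whose quotients are the
$\pi_{\sigma',\nu+j}$, where $\sigma'$ runs through the irreducible summands of
$\sigma\otimes\rho^{(j)}$. The $M$-module $\Lambda^p\nf_\C$ is self-dual. With
$m_{p,j}=\dim(\Lambda^p\nf^\ast_\C\otimes\rho^{(j)}\otimes\sigma)^M$ we therefore get
\[
r_{\pi_{\sigma,\nu}\otimes\rho}(s)=\prod_{p,j}
\Bigl[\bigl(s+\nu+(n-p+j)\bigr)\bigl(s-\nu-(p-n+j)\bigr)\Bigr]^{(-1)^pm_{p,j}} .
\]
Since $m_{p,j}=m_{2n-p,j}$, we may replace $p$ by $2n-p$ in the second factor. Finally,
$\sum_{n-p+j=\lambda}(-1)^pm_{p,j}=e(\lambda)$, because the complex
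$\Lambda^\ast\nf^\ast\otimes\rho$ computes $H^\ast(\nf,\rho)$.
\end{proof}

\begin{prop}\label{prop-local}
Let $U$ be a module of finite length without critical composition factors. Then
$C(U\otimes\rho)$ is acyclic, $r_{U\otimes\rho}$ is regular at $s=0$, and
\[
r_{U\otimes\rho}(0)=t(U\otimes\rho).
\]
\end{prop}

\begin{proof}
Acyclicity follows from (C1) and the long exact cohomology sequence. By Lemma
\ref{lem-mult}, the map $U\mapsto r_{U\otimes\rho}(s)/t(U\otimes\rho)$ is a homomorphism
from the Grothendieck group of such modules to $\C(s)^\ast$. We must show that its
values are $\sim1$. So we may assume that $U=\pi_{\sigma,\nu_0}$ is a non-critical
principal series.

For $\nu$ near $\nu_0$ the module $\pi_{\sigma,\nu}$ is not critical either. In the
compact picture, the acyclic double complexes $C(\pi_{\sigma,\nu}\otimes\rho)$ have the
same underlying space, and their differentials are polynomial in $\nu$. Thus
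$t(\pi_{\sigma,\nu}\otimes\rho)$ is continuous at $\nu_0$. By the filtration used above,
the eigenvalues of $\Delta$ are of the form $-(\nu+j)^2-c(\sigma')$. They are non-zero
for all but finitely many $\nu$. For such $\nu$, \eqref{t-inv} and \eqref{r-ps} give
\[
t(\pi_{\sigma,\nu}\otimes\rho)=\prod_\lambda\bigl(-(\nu+\lambda)^2\bigr)^{e(\lambda)} .
\]
By (C2), $\nu_0+\lambda\ne0$ whenever $e(\lambda)\ne0$. So the identity persists at
$\nu=\nu_0$. For the same reason \eqref{r-ps} is regular at $s=0$ for $\nu=\nu_0$, and
its value there is the right hand side.
\end{proof}

\section{Proof of the main theorem}

Let $\cH_\chi$ be the $(\gf,K)$-module of smooth, right $K$-finite functions
$f\colon G\to V_\chi$ with $f(\gamma g)=\chi(\gamma)f(g)$ for $\gamma\in\Gamma$. Then
$\Lambda^\ast(X,F_\chi)=C(\cH_\chi)$, compatibly with $d$ and $d^\sharp$.

\begin{lem}\label{lem-growth}
Suppose that $J(\sigma,\nu)$, $\Re\nu>0$, is a composition factor of a submodule of
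$\cH_\chi$ of finite length. Then $n+\Re\nu\le\delta(\chi)$.
\end{lem}

\begin{proof}
Write $J(\sigma,\nu)=W_1/W_2$ with $W_1\subset\cH_\chi$ of finite length. The matrix
coefficient $\phi$ in (L2) belongs to some $f\in W_1$ and some $K$-finite functional
$\tilde f$ on $W_1$ which vanishes on $W_2$. The functional factors through the
projection onto a finite sum of $K$-isotypic components. These form a finite
dimensional space of functions, on which every functional is a finite sum of point
evaluations. So there are $x_i\in G$, $\xi_i\in V_\chi^\ast$ and $\alpha\in C^\infty(K)$
with
\[
\phi(g)=\sum_i\int_K\alpha(k)\,\langle\xi_i,f(x_ikg)\rangle\,dk .
\]
Indeed, $f$ is real analytic because it is $K$-finite and $\cZ(\gf)$-finite. So both
sides are real analytic, and they have the same derivatives at $g=1$.

Let $s>\delta(\chi)$. Cutting $G$ into translates of a relatively compact fundamental
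domain for $\Gamma$, we obtain
\[
\int_G|\phi(g)|e^{-s|g|}\,dg\le C_1\int_G\|f(g)\|e^{-s|g|}\,dg
\le C_2\sum_{\gamma\in\Gamma}\|\chi(\gamma)\|e^{-s|\gamma|}<\infty .
\]
On the other hand, (L2) and Fatou's lemma show that the integral of $|\phi(ka_tk')|$
over $K\times K$ is at least $C_3e^{(\Re\nu-n)t}$ for large $t$, with $C_3>0$. The Haar
measure is $(\sinh t)^{2n}dk\,dt\,dk'$. Hence $s>n+\Re\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Sending $f\otimes v$ to the function $g\mapsto f(g)\otimes\rho(g)v$ defines an
isomorphism of $(\gf,K)$-modules $\cH_\chi\otimes\rho\cong\cH_{\chi\otimes\rho}$. Thus
the generalized kernel $V_0$ of the flat Laplacian of $\chi\otimes\rho$ is a finite
dimensional subspace of
\[
C(\cH_\chi\otimes\rho)=(\Lambda^\ast\pf^\ast\otimes\cH_\chi\otimes\rho)^K .
\]
The action of $\cZ(\gf)$ on the factor $\cH_\chi$ commutes with $\Delta^\sharp$, so it
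preserves $V_0$. Therefore the $\cH_\chi$-components of the elements of $V_0$ span a
finite dimensional space which is stable under $K$ and $\cZ(\gf)$. By a theorem of
Harish-Chandra, the submodule $U\subset\cH_\chi$ generated by this space has finite
length. We have $V_0\subset C(U\otimes\rho)$, so Proposition \ref{prop-cut} applies to
$C=C(U\otimes\rho)$.

Decompose $U=U_0\oplus U_1$ according to generalized infinitesimal characters, where
all composition factors of $U_0$ are critical and none of $U_1$ is. Let $\kappa$ be the
length of $U_0$. By Propositions \ref{prop-cut} and \ref{prop-local},
\begin{equation}\label{coh}
H^\ast(X,F_{\chi\otimes\rho})\cong H^\ast(\gf,K;U_0\otimes\rho),
\end{equation}
and $R(s,\chi\otimes\rho)$ has the same order at zero as $r_{U_0\otimes\rho}(s)$.

Let $J(\sigma,\nu)$ be a composition factor of $U_0$. Then $\nu=|l_i|$ for some $i$.
For $i\le n$ we have $n+l_i\ge n+1+k_n>\delta(\chi)$, which is excluded by Lemma
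\ref{lem-growth}. So $\nu=|l_{n+1}|=|k_{n+1}|$. This is the smallest parameter which a
critical module can have. Hence (L1) shows that $J(\sigma,\nu)=\pi_{\sigma,\nu}$. By
(C2), $J(\sigma,\nu)\otimes\rho$ has one-dimensional cohomology in degrees $n$ and $n+1$,
and none in other degrees. Moreover $e(-\nu)=(-1)^n$, so by \eqref{r-ps} its zeta factor
has order $2(-1)^n$ at zero.

It follows that $R(s,\chi\otimes\rho)$ has order $2(-1)^n\kappa$. The long exact
sequence and \eqref{coh} give (1) and $\dim H^n(X,F_{\chi\otimes\rho})\le\kappa$.
Suppose that $\kappa>0$, and let $J\subset U_0$ be an irreducible submodule. As
$H^{n-1}(\gf,K;(U_0/J)\otimes\rho)=0$, the non-zero space $H^n(\gf,K;J\otimes\rho)$
injects into $H^n(\gf,K;U_0\otimes\rho)$. So $\chi\otimes\rho$ is acyclic if and only if
$\kappa=0$. This proves (2).

If $\chi\otimes\rho$ is acyclic, then $U=U_1$, and (3) follows from Propositions
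\ref{prop-cut} and \ref{prop-local}. Under the hypothesis of (4) we have
$k_{n+1}\ne0$, since $\delta(\chi)\ge2n$. Lemma \ref{lem-growth} then excludes
$\nu=|k_{n+1}|$ as well. Thus $\kappa=0$.
\end{proof}

\begin{rem}\label{rem-kernel}
Let $n=1$, $b_1(X)>0$, $\chi=1$ and $\rho=\rho_2$. Then \eqref{threshold} holds, and
$\rho_2$ is acyclic \cite[Chapter VII, Theorem 6.7]{BW}. A harmonic $1$-form on $X$ gives
a submodule $\pi_{\sigma,0}\subset\cH_1$ with $\sigma\subset\nf_\C$. One of the quotients
in the filtration of $\pi_{\sigma,0}\otimes\rho_2$ is $\pi_{1,\pm1}$, which is spherical
and has Casimir eigenvalue zero. Hence $h_0>0$ for $\rho_2$.
\end{rem}

\section{Acyclic representations in dimension three}

In this section we prove Theorem \ref{theo-sharp}. Let $F_2$ be the free group on two
generators.

\subsection{The manifold}
Let $S$ be the boundary of a handlebody of genus two, and let
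$\varpi\colon\pi_1(S)\to F_2$ be the surjection induced by the inclusion. Choose simple
closed curves $\gamma_1,\gamma_2\subset S$ which bound discs in the handlebody, fill $S$,
and are independent in $H_1(S,\R)$. To find them, start with two standard meridians and
apply to the second one a high power of a pseudo-Anosov class which extends over the
handlebody \cite{FLa}. Taking this power to act trivially on $H_1(S,\Z/2\Z)$ keeps the
two classes independent.

The product of Dehn twists $\varphi=T_{\gamma_1}T_{\gamma_2}^{-1}$ is a pseudo-Anosov
class \cite{Th}. So its mapping torus $X$ is hyperbolic \cite{Ot}. We lift
$\Gamma=\pi_1(X)$ to $\SL(2,\C)$. The curves $\gamma_i$ lie in the kernel of $\varpi$,
and therefore $\varpi\circ\varphi_\ast=\varpi$. Thus $\varpi$ extends to a surjection
$\Gamma\to F_2\times\Z$.

Let $\theta=dt$ be the closed $1$-form of the fibration $X\to S^1$. Realize
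$\Gamma\to F_2$ by a map from $X$ to a wedge of two circles, smooth away from the
preimage of the vertex. Let $\eta_i$ be the pull-back of a $1$-form of integral one with
support in the $i$-th circle minus the vertex. Then $d\eta_i=0$ and
$\eta_1\wedge\eta_2=0$.

\begin{lem}\label{lem-massey}
The classes of $\theta,\eta_1,\eta_2$ form a basis of $H^1(X,\R)$. There are $1$-forms
$\xi_i$ with $d\xi_i=\theta\wedge\eta_i$. The symmetric matrix
$L_{ij}=\int_X\xi_i\wedge\theta\wedge\eta_j$ has negative determinant.
\end{lem}

\begin{proof}
Define $\alpha_i\in H^1(S,\R)$ by $\int_S\zeta\wedge\alpha_i=\zeta(\gamma_i)$ for all
$\zeta\in H^1(S,\R)$. The algebraic intersection number of $\gamma_1$ and $\gamma_2$ is
zero. Hence, with a sign independent of $\zeta$,
\[
(\varphi^\ast-1)\zeta=\pm\bigl(\zeta(\gamma_1)\alpha_1-\zeta(\gamma_2)\alpha_2\bigr).
\]
The kernel and the image of $\varphi^\ast-1$ both equal the Lagrangian plane spanned by
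$\alpha_1,\alpha_2$. It consists of the classes which vanish on $\gamma_1$ and
$\gamma_2$, so it is also spanned by the restrictions of $\eta_1,\eta_2$. The first two
assertions now follow from the Wang sequence. Stokes' theorem shows that $L$ is
symmetric.

Let $\eta$ and $\eta'$ be linear combinations of the $\eta_i$, and let
$d\xi=\theta\wedge\eta$. The restriction of $\xi$ to each fibre $S_t$ is closed, and the
$t$-derivative of its class is $[\eta|_S]$. So $\zeta=[\xi|_{S_0}]$ satisfies
$(\varphi^\ast-1)\zeta=\pm[\eta|_S]$. Integrating over the fibres gives
$\int_X\xi\wedge\theta\wedge\eta'=\pm\int_S\zeta\wedge\eta'$. The signs do not depend on
$\eta,\eta'$. In the basis $\alpha_1,\alpha_2$ this bilinear form is therefore
$\pm\diag(1,-1)$.
\end{proof}

Equip $H^1(X,\R)$ with the $L^2$-product of harmonic representatives, divided by
$\vol(X)$. We replace $\theta$ by a non-zero multiple plus a linear combination of the
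$\eta_i$, and then we replace $\eta_1,\eta_2$ by independent linear combinations. This
preserves Lemma \ref{lem-massey} and the relation $\eta_1\wedge\eta_2=0$. So we may
assume that the three classes are orthonormal and that
\begin{equation}\label{normal}
L=\vol(X)\diag(\mu_1,\mu_2),\qquad\mu_1\mu_2<0 .
\end{equation}

\subsection{Small eigenvalues}
Let $A=(A_1,A_2)$ be a pair of complex $N\times N$ matrices in a fixed ball, and let
$\ve\in\C$ be small. Put
\[
\omega=\theta\Id+\eta_1A_1+\eta_2A_2,\qquad d_\ve=d+\ve\,\omega\wedge .
\]
Since $d\omega=0$ and $\omega\wedge\omega=0$, this is a flat connection on
$X\times\C^N$. Let $\psi=\psi_{\ve,A}$ be its holonomy. It tends to the trivial
representation as $\ve\to0$. Also $\|\psi(\gamma)\|\le Ce^{C|\ve||\gamma|}$, and hence
\begin{equation}\label{delta-psi}
\delta(\psi)\le2+C|\ve| .
\end{equation}

Rewriting $\omega$ in terms of the original forms, we see that $\psi$ factors through
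$F_2\times\Z$. It sends the generators of $F_2$ to $\exp(\ve A_1')$ and $\exp(\ve A_2')$,
where $\Id,A_1',A_2'$ have the same linear span as $\Id,A_1,A_2$. So for small
$\ve\ne0$, the representation $\psi$ is irreducible if $A_1$ and $A_2$ have no common
invariant subspace other than $0$ and $\C^N$.

Let $\Pi$ be the Riesz projection of the flat Laplacian of $d_\ve$ for a small fixed disc
around zero. It is holomorphic in $(\ve,A)$ and commutes with $d_\ve$ and $\star$. At
$\ve=0$ it is the harmonic projection. Its range is a double complex $V$ which contains
the generalized kernel, and $V^0,\dots,V^3$ have dimensions $N,3N,3N,N$. Put
\[
\mathsf a=d_\ve\colon V^0\to V^1,\qquad
\mathsf b=d_\ve^\sharp\colon V^1\to V^0,\qquad
\mathsf c=\star d_\ve\colon V^1\to V^1 .
\]
Then $\mathsf{ca}=0$, $\mathsf{bc}=0$, $\Delta_0=\mathsf{ba}$ and
$\Delta_1=\mathsf{ab}+\mathsf c^2$. Define $E\colon\C^{3N}\to\C^{2N}$ and
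$E'\colon\C^{2N}\to\C^{3N}$ by
\[
E(\beta_0,\beta_1,\beta_2)=(\beta_1-A_1\beta_0,\ \beta_2-A_2\beta_0),\qquad
E'(u_1,u_2)=(-A_1u_1-A_2u_2,\ u_1,\ u_2),
\]
and let $\mu=\mu_1\Id\oplus\mu_2\Id$ act on $\C^{2N}$.

\begin{lem}\label{lem-small}
In suitable holomorphic frames of $V^0$ and $V^1$, the matrices
$\tilde{\mathsf a}=\mathsf a/\ve$, $\tilde{\mathsf b}=\mathsf b/\ve$ and
$\tilde{\mathsf c}=\mathsf c/\ve^2$ are holomorphic in $(\ve,A)$. At $\ve=0$,
\[
\tilde{\mathsf a}v=(v,A_1v,A_2v),\qquad
\tilde{\mathsf b}\beta=-(\beta_0+A_1\beta_1+A_2\beta_2),\qquad
\tilde{\mathsf c}=E'\mu E .
\]
\end{lem}

\begin{proof}
For $\beta\in\C^{3N}$ put
\[
\beta_\ve=\theta\beta_0+\eta_1\beta_1+\eta_2\beta_2-\ve\sum_i\xi_i(E\beta)_i .
\]
We use the frames $v\mapsto\Pi v$ of $V^0$, with $v$ constant, and
$\beta\mapsto\Pi\beta_\ve$ of $V^1$. At $\ve=0$ the second one gives the harmonic form
$\beta^h$ in the class with coordinates $\beta$.

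The formula for $\tilde{\mathsf a}$ follows from $d_\ve\Pi v=\ve\Pi(\omega v)$. On
$1$-forms we have $d_\ve^\sharp=d^\ast-\ve\star(\omega\wedge\star\,\cdot\,)$. The harmonic
projection annihilates the range of $d^\ast$. So the term of order $\ve$ in
$\Pi d_\ve^\sharp\Pi\beta_\ve$ is $-\vol(X)^{-1}\int_X\omega\wedge\star\beta^h$. By
orthonormality this is the stated value of $\tilde{\mathsf b}\beta$.

Next, we have
\[
\omega\wedge(\theta\beta_0+\eta_1\beta_1+\eta_2\beta_2)
=\sum_i\theta\wedge\eta_i\,(E\beta)_i=\sum_id\xi_i\,(E\beta)_i .
\]
Hence $d_\ve\beta_\ve=\ve^2\Xi$, where $\Xi=\sum_i\xi_i\wedge\omega\,(E\beta)_i$. The form
$\Xi$ is closed because $\omega\wedge\omega=0$. Thus
$\mathsf c\,\Pi\beta_\ve=\ve^2\star\Pi\Xi$. At $\ve=0$ the coordinates of $\star\Pi\Xi$
are obtained by integrating $\Xi\wedge\theta$ and $\Xi\wedge\eta_j$ and dividing by
$\vol(X)$. By \eqref{normal} they are $-\sum_i\mu_iA_i(E\beta)_i$ and
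$\mu_j(E\beta)_j$. So they form the vector $E'\mu E\beta$.
\end{proof}

At $\ve=0$, the map $E$ is onto with kernel $\im\tilde{\mathsf a}$, and $E'$ is injective
with image $\ker\tilde{\mathsf b}$. So the complex
\begin{equation}\label{exact}
0\to V^0\xrightarrow{\ \tilde{\mathsf a}\ }V^1\xrightarrow{\ \tilde{\mathsf c}\ }V^1
\xrightarrow{\ \tilde{\mathsf b}\ }V^0\to0
\end{equation}
is exact at $\ve=0$, and hence for all small $\ve$. For $\ve\ne0$ it is isomorphic to
$(V,d_\ve)$ by means of $\star$ and rescaling. Therefore \emph{$\psi_{\ve,A}$ is acyclic
for small $\ve\ne0$.}

Let $\bar{\mathsf c}$ be the endomorphism of $V^1/\im\tilde{\mathsf a}$ induced by
$\tilde{\mathsf c}$, and put
\[
p(y)=\det(y+\tilde{\mathsf b}\tilde{\mathsf a}),\qquad q(y)=\det(y+\bar{\mathsf c}).
\]
By the exactness of \eqref{exact}, $\bar{\mathsf c}$ is an isomorphism
$V^1/\im\tilde{\mathsf a}\to\ker\tilde{\mathsf b}$ followed by the natural map back to
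$V^1/\im\tilde{\mathsf a}$. Hence, up to nowhere vanishing holomorphic factors, both
$p(0)$ and $q(0)$ equal the determinant of the map
$\ker\tilde{\mathsf b}\oplus V^0\to V^1$, $(x,v)\mapsto x+\tilde{\mathsf a}v$. So
$p(0)=w\,q(0)$ with a nowhere vanishing holomorphic function $w(\ve,A)$. Put $P=p/w$.
Then $P(0)=q(0)$.

We evaluate these polynomials at $\ve=0$. Put $B_i=A_i^2$ and
$g_i(y)=\mu_i/(\mu_i+y)$. The map $E$ conjugates $\bar{\mathsf c}$ to $EE'\mu$, and $EE'$
is the block matrix $(\delta_{ij}+A_iA_j)$. Using $\det(1+YZ)=\det(1+ZY)$ we find
$w=(-\mu_1\mu_2)^{-N}$ and
\begin{equation}\label{model}
\begin{split}
P(y)&=(\mu_1\mu_2)^N\det(1+B_1+B_2-y),\\
q(y)&=(\mu_1\mu_2)^N(g_1g_2)^{-N}\det(1+g_1B_1+g_2B_2).
\end{split}
\end{equation}

Write $P=\sum P_jy^j$ and $q=\sum q_jy^j$.

\begin{prop}\label{prop-defect}
Let $\ve\ne0$ be small. Let $k$ and $l$ be the orders of vanishing of $P$ and $q$ at
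$y=0$. Then
\begin{equation}\label{defect}
\frac{R(s,\psi)}{T^\C(X,\psi)}\sim(-4)^k\,\ve^{4(l-k)}
\Bigl(\frac{P_k}{q_l}\Bigr)^2s^{2(k-l)} .
\end{equation}
\end{prop}

\begin{proof}
The operator $\Delta_2$ is conjugate to $\Delta_1$. The operator $\Delta_1$ preserves
$\im\mathsf a$, where it is conjugate to $\Delta_0$, and it induces
$\ve^4\bar{\mathsf c}^2$ on the quotient. So \eqref{r-def} becomes
\[
r_V(s)=\frac{\det(\Delta_0+s^2+2s)\det(\Delta_0+s^2-2s)}{\det(\ve^4\bar{\mathsf c}^2+s^2)}
=\ve^{-4N}w^2\,\frac{P\bigl(\frac{s^2+2s}{\ve^2}\bigr)P\bigl(\frac{s^2-2s}{\ve^2}\bigr)}
{q\bigl(\frac{is}{\ve^2}\bigr)q\bigl(\frac{-is}{\ve^2}\bigr)} .
\]
If $q(0)\ne0$, then $\Delta$ is invertible on $V$, and \eqref{t-inv} gives
$t(V)=\ve^{-4N}w^2$. By \eqref{model}, $q(0)$ is not identically zero as a function of
$A$ when $\ve$ is small. Since $V$ is acyclic for every $A$, continuity gives
$t(V)=\ve^{-4N}w^2$ for all $A$. Now apply Proposition \ref{prop-cut}.
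\end{proof}

\subsection{Prescribing the leading term}
For $1\le k_0<N$ consider the holomorphic map
\[
\Phi_\ve(A)=(P_0,P_1,\dots,P_{k_0},\ q_1,\dots,q_{k_0})\in\C^{2k_0+1}.
\]
Recall that $q_0=P_0$. Let $E_{ij}$ be the matrix units, and let $I_+=\sum_iE_{i,i+1}$.

\begin{lem}\label{lem-subm}
There is a pair $A^0$ such that $\Phi_0(A^0)=0$ and $\Phi_0$ is a submersion at $A^0$.
\end{lem}

\begin{proof}
Let $A_1^0$ be a square root of $-2+I_+$ which is a polynomial in $I_+$, and let
$A_2^0=\Id$. Each of these matrices has a single eigenvalue, which is non-zero. So
$(B_1,B_2)$ are local coordinates near $A^0$. We restrict $\Phi_0$ to the affine
subspace
\[
B_1=-2+I_++\sum_{j=1}^N(x_j-z_j)E_{Nj},\qquad B_2=1+\sum_{j=1}^Nz_jE_{Nj}.
\]
Expansion along the last row gives
\[
\det\Bigl(u+vI_++\sum_je_jE_{Nj}\Bigr)=u^N+\sum_je_ju^{j-1}(-v)^{N-j}.
\]
Put $f=1-2g_1+g_2$. Then \eqref{model} becomes
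\begin{align*}
(\mu_1\mu_2)^{-N}P(y)&=(-1)^Ny^N+(-1)^{N-1}\sum_jx_jy^{j-1},\\
(\mu_1\mu_2)^{-N}q(y)&=(g_1g_2)^{-N}\Bigl[f^N+\sum_j\bigl(g_1x_j+(g_2-g_1)z_j\bigr)
f^{j-1}(-g_1)^{N-j}\Bigr].
\end{align*}
We have $g_i(0)=1$ and
\[
f=\Bigl(\frac2{\mu_1}-\frac1{\mu_2}\Bigr)y+O(y^2),\qquad
g_2-g_1=\Bigl(\frac1{\mu_1}-\frac1{\mu_2}\Bigr)y+O(y^2).
\]
Both linear coefficients are non-zero, because $\mu_1\mu_2<0$.

At $x=z=0$, both $P$ and $q$ vanish to order $N>k_0$. So $\Phi_0(A^0)=0$. The
coefficient $P_{j-1}$ is a non-zero multiple of $x_j$. The coefficient of $z_j$ in $q$
vanishes at $y=0$ to order exactly $j$. Thus $\Phi_0$, as a function of
$x_1,\dots,x_{k_0+1},z_1,\dots,z_{k_0}$, is linear and triangular, with non-zero diagonal
entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-sharp}]
First let $m=0$. Put $k_0=1+|h|/2$, and choose $k,l\in\{1,k_0\}$ with $2(k-l)=h$. Let
$N\ge|h|+5$. By Lemma \ref{lem-subm} and the implicit function theorem, there is a ball
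around $A^0$ on which $\Phi_\ve$ is a submersion for all small $\ve$, and whose image
contains a neighborhood of $0$. Fix a small $\ve>0$. Choose a point of this neighborhood
whose only non-zero coordinates are $P_k$ and $q_l$, and which satisfies
\[
(-4)^k\ve^{4(l-k)}(P_k/q_l)^2=c .
\]
This is possible, since only the ratio $P_k/q_l$ is prescribed. The fibre of $\Phi_\ve$
over this point is a non-empty complex submanifold of codimension $2k_0+1=|h|+3$.

The pairs of matrices with a common invariant subspace of dimension $j$, $0<j<N$, form
an algebraic set of codimension at least $j(N-j)\ge N-1>|h|+3$. So the fibre contains a
pair $A$ which lies in none of these sets. Then $\psi=\psi_{\ve,A}$ is irreducible and
acyclic, and \eqref{defect} gives
\begin{equation}\label{psi}
R(s,\psi)\sim c\cdot T^\C(X,\psi)\,s^h .
\end{equation}
As $\ve$ is arbitrarily small, this and \eqref{delta-psi} prove the case $m=0$.

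Now let $m\ge1$, and put $\chi=\psi\otimes\rho_m$. Since $\|\rho_m(g)\|\le Ce^{m|g|/2}$,
we have $\delta(\chi)\le\delta(\psi)+m/2$. This is less than $2+m/2+\ve_0$ for small
$\ve$. The kernel of $\Gamma\to F_2\times\Z$ is an infinite normal subgroup of $\Gamma$,
so it is Zariski dense in $\SL(2,\C)$. It acts trivially under $\psi$ and irreducibly
under $\rho_m$. Hence every invariant subspace of $\chi$ is the tensor product of an
invariant subspace of $\psi$ with $\rho_m$. Thus $\chi$ is irreducible.

By the Clebsch--Gordan formula,
\[
\chi\otimes\rho_m\cong\psi\oplus\bigoplus_{j=1}^m\psi\otimes\rho_{2j}.
\]
For $j\ge1$ the representation $\rho_{2j}$ is acyclic
\cite[Chapter VII, Theorem 6.7]{BW}. Acyclicity is an open condition, as one sees from
the cochain complex of a triangulation. So for small $\ve$ all $\psi\otimes\rho_{2j}$,
$1\le j\le m$, are acyclic, and $\delta(\psi)<3\le2+j$. Theorem \ref{theo-main} gives
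\[
R(0,\psi\otimes\rho_{2j})=T^\C(X,\psi\otimes\rho_{2j}),\qquad 1\le j\le m .
\]
The zeta function and the torsion are multiplicative in direct sums. Together with
\eqref{psi}, this proves the theorem.
\end{proof}

\begin{thebibliography}{BDHP}

\bibitem[BL]{BL} S. Becker, B. Lawton, \emph{Counterexamples to the ordinary Fried
conjecture near hyperbolic metrics}, arXiv:2610.22281.

\bibitem[BDHP]{BDHP} L. B\'enard, J. Dubois, M. Heusener, J. Porti, \emph{Asymptotics of
twisted Alexander polynomials and hyperbolic volume}, arXiv:1912.12946.

\bibitem[BW]{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups,
and representations of reductive groups}, 2nd edition, Amer. Math. Soc., 2000.

\bibitem[CM]{CM} S. Cappell, E. Miller, \emph{Complex-valued analytic torsion for flat
bundles and for holomorphic bundles with $(1,1)$ connections}, Comm. Pure Appl. Math.
\textbf{63} (2010), 133--202.

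\bibitem[CD]{CD} Y. Chaubet, N. V. Dang, \emph{Dynamical torsion for contact Anosov
flows}, Anal. PDE \textbf{17} (2024).

\bibitem[De]{De} A. Deitmar, \emph{Spectral theory for non-unitary twists},
arXiv:1703.03709.

\bibitem[FLe]{FLe} M. Farber, J. Levine, \emph{Jumps of the eta-invariant}, Math. Z.
\textbf{223} (1996), 197--246.

\bibitem[FLa]{FLa} A. Fathi, F. Laudenbach, \emph{Diff\'eomorphismes pseudo-Anosov et
d\'ecomposition de Heegaard}, C. R. Acad. Sci. Paris \textbf{291} (1980), 423--425.

\bibitem[Fr]{Fr} D. Fried, \emph{Analytic torsion and closed geodesics on hyperbolic
manifolds}, Invent. Math. \textbf{84} (1986), 523--540.

\bibitem[Kn]{Kn} A. Knapp, \emph{Representation theory of semisimple groups}, Princeton
University Press, 1986.

\bibitem[KS]{KS} A. Knapp, E. Stein, \emph{Intertwining operators for semisimple groups},
Ann. of Math. \textbf{93} (1971), 489--578.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil
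theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[Mu1]{Mu1} W. M\"uller, \emph{On Fried's conjecture for compact hyperbolic
manifolds}, arXiv:2005.01450.

\bibitem[Mu2]{Mu2} W. M\"uller, \emph{The asymptotics of the Ray--Singer analytic torsion
of hyperbolic $3$-manifolds}, arXiv:1003.5168.

\bibitem[NS]{NS} F. Naud, P. Spilioti, \emph{On the spectrum of twisted Laplacians and the
Teichm\"uller representation}, arXiv:2205.09540.

\bibitem[Ot]{Ot} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es
fibr\'ees de dimension $3$}, Ast\'erisque \textbf{235} (1996).

\bibitem[Pa]{Pa} J. Park, \emph{Reidemeister torsion, complex volume and the Zograf
infinite product for hyperbolic $3$-manifolds}, Geom. Topol. \textbf{23} (2019).

\bibitem[Sh1]{Sh1} S. Shen, \emph{Complex valued analytic torsion and dynamical zeta
function on locally symmetric spaces}, arXiv:2009.03427.

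\bibitem[Sh2]{Sh2} S. Shen, \emph{Analytic torsion, dynamical zeta function, and the Fried
conjecture for admissible twists}, arXiv:2009.04897.

\bibitem[Sp]{Sp} P. Spilioti, \emph{Twisted Ruelle zeta function on hyperbolic manifolds
and complex-valued analytic torsion}, arXiv:2004.13474.

\bibitem[Th]{Th} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of
surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem[Wo]{Wo} A. Wotzke, \emph{Die Ruellesche Zetafunktion und die analytische Torsion
hyperbolischer Mannigfaltigkeiten}, Ph.D. thesis, Universit\"at Bonn, 2008.

\end{thebibliography}

\end{document}
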